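\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A Short Proof of the Weighted Berwald Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Berwald's Inequality, Concave Measures, Decreasing Rearrangement, Chebyshev's Inequality.}
\subjclass{52A40, 26D15}

\begin{abstract}
Berwald's inequality reverses, up to sharp constants, the usual ordering of the $p$th means of a non-negative, concave function. Langharst and Putterman extended it, with equality conditions, to measures satisfying a general concavity assumption. We give a short proof of their theorem. The reciprocal of the normalized $p$th mean is written as an ordinary $p$th mean of one monotone function, after which the theorem is one application of Jensen's inequality and one of Chebyshev's. The same line covers all three types of concavity and exponents of either sign, and it yields the equality conditions.
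\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We work in the Euclidean space $\R^n$, where $\vol_n$ is Lebesgue measure and $A+B=\{a+b:a\in A,\ b\in B\}$ is the Minkowski sum. By a \textit{convex body} we mean a compact, convex set that has interior points. Throughout, $K\subset\R^n$ is a convex Borel set, possibly unbounded, and $f:K\to[0,\infty)$ is a concave Borel function with supremum $\|f\|_\infty$. Its \textit{level sets} are $K_t=\{x\in K:f(x)\geq t\}$, $t\geq0$, so that $K_0=K$. Since $f$ is concave and non-negative,
\begin{equation}\label{eq:incl}
(1-\lambda)K+\lambda K_t\subset K_{\lambda t}\qquad\text{for } t\geq0,\ \lambda\in[0,1].
\end{equation}
For a probability measure $\nu$, a measurable $h\geq0$ and $p\neq0$, the \textit{$p$th mean} of $h$ is
$$M_p(h,\nu)=\left(\int h^p\,d\nu\right)^{1/p}\in[0,\infty].$$

These means increase with $p$. The classical inequality of Berwald says that, for a convex body $K$, the normalized means
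$$\left(\binom{n+p}{p}\frac{1}{\vol_n(K)}\int_K f(x)^p\,dx\right)^{1/p}$$
are instead non-increasing in $p\in(-1,\infty)$, the binomial coefficient being defined through the Gamma function. Positive exponents were treated by Berwald \cite{Ber}, the full range by Borell \cite{Bor}, and the equality cases by Gardner and Zhang \cite{GZ}.

Now let $\mu$ be a (completed) Borel measure on $\R^n$ with
$$0<m:=\mu(K)<\infty,$$
and let $\mu_K$ be its restriction to $K$, divided by $m$. We assume $\mu(\{f>0\})>0$, since otherwise every mean of $f$ vanishes. Given a continuous, strictly monotone function $F$, the measure $\mu$ is \textit{$F$-concave on the level sets of $f$} if
\begin{equation}\label{eq:conc}
\mu((1-\lambda)A+\lambda B)\geq F^{-1}\big((1-\lambda)F(\mu(A))+\lambda F(\mu(B))\big)
\end{equation}
for all $\lambda\in[0,1]$ and all non-empty level sets $A,B$ whose measures lie in the domain of $F$. The choices $F(u)=u^s$, $s\neq0$, and $F(u)=\log u$, $s=0$, define \textit{$s$-concavity}. For example, $\vol_n$ is $1/n$-concave by the Brunn--Minkowski inequality. Berwald's inequality for $s$-concave measures is found in \cite{FGP} for $s<0$ and in \cite{FLM} for all $s$. Our subject is the following general version, which is the main theorem of Langharst and Putterman \cite[Theorem 1.1]{LP}.

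\begin{theorem}[The Weighted Berwald Inequality]\label{t:LP}
Let $f$ be bounded, and let $\mu$ have one of the following concavities on the level sets of $f$. Define $\Psi$ on $[0,\infty)$ accordingly.
\begin{enumerate}
\item $\mu$ is $F$-concave, with $F:[0,m]\to[0,\infty)$ increasing. Here $\Psi(t)=F^{-1}[F(m)(1-t)]$ for $t\leq1$, and $\Psi(t)=0$ for $t>1$.
\item $\mu$ is $Q$-concave, with $Q:(0,m]\to\R$ increasing. Here $\Psi(t)=Q^{-1}[Q(m)-t]$.
\item $\mu$ is $R$-concave, with $R:(0,m]\to(0,\infty)$ decreasing. Here $\Psi(t)=R^{-1}[R(m)(1+t)]$.
\end{enumerate}
Set $T_f(p)=C(p,\mu,K)\,M_p(f,\mu_K)$, where
\begin{equation}\label{eq:const}
C(p,\mu,K)^{-p}=\begin{cases}
\frac pm\int_0^\infty t^{p-1}\Psi(t)\,dt&\text{for }p>0,\\[4pt]
\frac pm\int_0^\infty t^{p-1}(\Psi(t)-m)\,dt&\text{for }p<0,
\end{cases}
\end{equation}
and define $T_f(0)$ by continuity. Then
$$T_f(p)\geq T_f(q)\qquad\text{for }-1<p\leq q<p_{\max}:=\sup\{r>0:T_f(r)<\infty\}.$$
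In Case 1, equality holds for a pair $p<q$ if, and only if,
$$\mu(K_t)=F^{-1}\left[F(m)\left(1-\frac{t}{\|f\|_\infty}\right)\right]\qquad\text{for all }t\in[0,\|f\|_\infty],$$
and then $T_f\equiv\|f\|_\infty$. In Cases 2 and 3 there is no equality for $p<q$.
\end{theorem}

\noindent Some conventions are implicit in this statement. For $\Psi$ to be defined, one needs $F(0)=0$, $Q(0^+)=-\infty$ and $R(0^+)=\infty$, respectively, and we read these as hypotheses; in \cite{LP}, $F(0)=0$ is listed among the equality conditions. Boundedness of $f$ is a standing assumption there. Finally, $T_f(p)$ is undefined if it has the form $0\cdot\infty$, and equality refers to a common value in $(0,\infty)$.

The three cases are instances of a single statement, which needs none of these restrictions on $F,Q,R$, no bound on $f$, and no condition $p>-1$. It involves the \textit{decreasing rearrangement} of $f$,
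$$f^*(u)=\max\{t\geq0:\mu(K_t)\geq u\},\qquad u\in(0,m).$$

\begin{theorem}[The Berwald Inequality as a ratio of means]\label{t:main}
Let $\mu$ be $G$-concave on the level sets of $f$, where $G:(0,m]\to\R$ is continuous and strictly increasing. Set
$$g(u)=G(m)-G(u)\quad\text{and}\quad T_f(p)=\left(\frac{\int_K f^p\,d\mu}{\int_0^m g^p\,du}\right)^{1/p}.$$
If $p<q$ are non-zero real numbers with $f^p,f^q\in L^1(K,\mu)$, then $T_f(p)\geq T_f(q)$. The two sides have a common value $\alpha\in(0,\infty)$ if, and only if, $f^*=\alpha g$. Moreover, $f^p$ is integrable whenever $g^p$ is.
\end{theorem}

The usual route to such results, taken in \cite{MP,AAGJV,FLM,LP}, is to dilate an extremal distribution function until one of its moments matches that of $f$, to show that the two distribution functions cross once, and to convert the crossing into an inequality for a second moment. In \cite{LP} this is carried out with an analytically continued Mellin transform, separately for each sign of the exponents, and equality is traced back through an integration by parts. None of these steps occurs below. We check that $h=g/f^*$ is non-increasing and note that $1/T_f(p)=M_p(h,\nu_p)$, where $\nu_p$ has density proportional to $(f^*)^p$. The rest of the proof is the line
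$$M_p(h,\nu_p)\leq M_q(h,\nu_p)\leq M_q(h,\nu_q),$$
whose two steps are the inequalities of Jensen and of Chebyshev.

The idea of comparing two decreasing functions through their quotient is old. Monotonicity of the quotient is the star ordering of reliability theory \cite{BP}, and the fact that it forces the ratio of the $p$th means to be monotone goes back to Marshall, Olkin and Proschan \cite{MOP}, who worked with majorization and total positivity. Maligranda, Pe\v{c}ari\'c and Persson \cite{MPP} obtained weighted Berwald inequalities in one variable from hypotheses of the same kind. These are the closest antecedents of our argument, although we use no result from them. What we offer is the replacement of the crossing and majorization arguments by the line above. We have not seen it applied to Berwald's inequality, but ratios of means have a sizeable literature (see, e.g., \cite{EP}), and we claim no priority for the computation in isolation.

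For completeness, we also recover the explicit forms of the inequality given in \cite[Corollary 1.2, Theorem 1.3 and Corollary 1.4]{LP}.

\begin{corollary}[The $s$-concave case]\label{c:s}
Let $\mu$ be $s$-concave on the level sets of $f$, and set
$$C(p,s)=\begin{cases}
\binom{1/s+p}{p}&\text{for }s>0,\\[2pt]
\Gamma(p+1)^{-1}&\text{for }s=0,\\[2pt]
\frac{\Gamma(-1/s)}{\Gamma(p+1)\Gamma(-1/s-p)}&\text{for }s<0.
\end{cases}$$
Then $C(p,s)^{1/p}M_p(f,\mu_K)$ is non-increasing in $p$, on $(-1,\infty)$ if $s\geq0$ and on $(-1,-1/s)$ if $s<0$.
\end{corollary}

\begin{corollary}[Equality for homogeneous measures]\label{c:roof}
In Corollary~\ref{c:s}, let $s>0$, let $K$ be a convex body in the support of $\mu$, and let $f$ attain its maximum $M$ at $x_0$. Suppose that $\mu((1-r)x_0+rK)=r^{1/s}m$ for $r\in(0,1]$. Then two distinct exponents give the same value if, and only if, $f$ is the roof function with vertex $x_0$, that is,
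$$K_t=\tfrac tM x_0+\left(1-\tfrac tM\right)K\qquad\text{for all }t\in[0,M].$$
\end{corollary}

\noindent The hypothesis on $\mu$ holds for $1/s$-homogeneous measures when $x_0=0$. For Lebesgue measure it holds with $s=1/n$ and any $x_0$, which gives the classical equality conditions.

The paper is organized as follows. Section~\ref{sec:proof} begins with the one lemma that we need, followed by the proofs of Theorems~\ref{t:main} and~\ref{t:LP}. The corollaries are derived in Section~\ref{sec:app}.

\section{Proof of the Weighted Berwald Inequality}\label{sec:proof}
We first recall two textbook inequalities \cite[Chapter VI]{HLP}. In both, $\nu$ is a probability measure on an interval, the functions take values in $(0,\infty)$, and the integrals may be infinite. \textit{Jensen's inequality} states that $M_p(h,\nu)\leq M_q(h,\nu)$ for $p<q$, and that the two sides have a common value in $(0,\infty)$ only if $h$ is constant $\nu$-almost everywhere. \textit{Chebyshev's inequality} states that
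$$\int a\,d\nu\int w\,d\nu\leq\int aw\,d\nu$$
if $a$ and $w$ are non-increasing, and that the reverse holds if $a$ is non-decreasing and $w$ is non-increasing. It comes from integrating $a(u)w(v)+a(v)w(u)\leq a(u)w(u)+a(v)w(v)$, or its reverse, against $\nu\otimes\nu$.

We also need the standard properties of $f^*$. The function $t\mapsto\mu(K_t)$ is non-increasing and left-continuous, equals $m$ at $0$, and tends to $0$ at infinity. Hence $f^*$ is well-defined and non-increasing, and
\begin{equation}\label{eq:rearr}
f^*(u)\geq t\iff\mu(K_t)\geq u.
\end{equation}
So the set $\{f^*\geq t\}$ has length $\mu(K_t)$, and $\int_0^m(f^*)^p\,du=\int_Kf^p\,d\mu$ for every $p$.

\begin{lemma}[The monotone quotient]\label{l:quot}
In the setting of Theorem~\ref{t:main}, $f^*$ is positive and $h=g/f^*$ is non-increasing on $(0,m)$.
\end{lemma}
\begin{proof}
Let $0<u<v<m$. Put $t=f^*(u)$ and $\lambda=g(v)/g(u)\in(0,1)$, so that $\mu(K_t)\geq u$ and $(1-\lambda)G(m)+\lambda G(u)=G(v)$. By \eqref{eq:incl} and \eqref{eq:conc},
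$$\mu(K_{\lambda t})\geq G^{-1}\big((1-\lambda)G(m)+\lambda G(u)\big)=v.$$
Thus $f^*(v)\geq\lambda t$, which says that $f^*(v)/g(v)\geq f^*(u)/g(u)$. Since $\mu(\{f>0\})>0$, the function $f^*$ is positive near $0$, and therefore everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $r\in\{p,q\}$, let $\nu_r$ be the probability measure on $(0,m)$ with density proportional to $(f^*)^r$. As $g=hf^*$, we have $\int h^r\,d\nu_r=\int g^r\,du\big/\int(f^*)^r\,du$. We claim that
\begin{equation}\label{eq:chain}
\frac1{T_f(p)}=M_p(h,\nu_p)\leq M_q(h,\nu_p)\leq M_q(h,\nu_q)=\frac1{T_f(q)}.
\end{equation}
The first inequality is Jensen's. The second is Chebyshev's for $\nu=\nu_p$, $a=h^q$ and the non-increasing density $w=d\nu_q/d\nu_p$, which is a constant multiple of $(f^*)^{q-p}$. Indeed, if $q>0$, then $h^q$ is non-increasing and $\int h^q\,d\nu_p\leq\int h^q\,d\nu_q$. If $q<0$, this inequality is reversed, and the power $1/q$ reverses it back.

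If $T_f(p)=T_f(q)=\alpha\in(0,\infty)$, then Jensen's inequality in \eqref{eq:chain} is an equality. So $h=1/\alpha$ almost everywhere, and hence everywhere by monotonicity. Conversely, $f^*=\alpha g$ gives $T_f\equiv\alpha$.

For the last assertion, fix $u_0\in(0,m)$. Since $f^*$ and $h$ are non-increasing, $f^*(u)=g(u)/h(u)$ always lies between $f^*(u_0)$ and $g(u)/h(u_0)$. Therefore $(f^*)^p\leq f^*(u_0)^p+h(u_0)^{-p}g^p$.
\end{proof}

It remains to translate this into the notation of Theorem~\ref{t:LP}.

\begin{proof}[Proof of Theorem~\ref{t:LP}]
Take $G=F/F(m)$, $G=Q$ and $G=-R/R(m)$ in the respective cases. A non-zero constant factor does not affect \eqref{eq:conc}, so $\mu$ is $G$-concave. In each case, the set $\{g\geq t\}\subset(0,m)$ has length $\Psi(t)$. Integrating
$$g^p=p\int_0^g t^{p-1}\,dt\quad(p>0),\qquad g^p=-p\int_g^\infty t^{p-1}\,dt\quad(p<0)$$
over $(0,m)$ shows, by Tonelli's theorem, that \eqref{eq:const} equals $\frac1m\int_0^mg^p\,du$. Thus the two definitions of $T_f$ agree. If $f^p$ is not integrable, then neither is $g^p$, and $T_f(p)$ is undefined. Hence Theorem~\ref{t:main} gives the inequality for all non-zero exponents at which it has a meaning. The exponent $0$ follows by taking a limit. It adds no new equality case, since $T_f(0)=T_f(r)$ forces $T_f(r/2)=T_f(r)$ by monotonicity.

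If equality holds with common value $\alpha$, then $f^*=\alpha g$, so
\begin{equation}\label{eq:eq}
\mu(K_t)=\Psi(t/\alpha)\qquad\text{for all }t\geq0.
\end{equation}
Conversely, \eqref{eq:eq} says that $f$ and $\alpha g$ have the same distribution, so it implies $T_f\equiv\alpha$. In Cases 2 and 3, $\Psi$ never vanishes, while $K_t$ is empty for $t>\|f\|_\infty$, so \eqref{eq:eq} is impossible. In Case 1, we need only see that \eqref{eq:eq} forces $\alpha=\|f\|_\infty$. It gives $\mu(K_t)>0$ for $t<\alpha$, whence $\alpha\leq\|f\|_\infty$, and it gives $\mu(K_\alpha)=0$. If $f$ took a value $t>\alpha$, then \eqref{eq:incl} and \eqref{eq:conc} with $\lambda=\alpha/t$ would yield $F(\mu(K_\alpha))\geq(1-\lambda)F(m)>0=F(0)$, a contradiction.
\end{proof}

\noindent We remark that the strictness in Cases 2 and 3 depends on $f$ being bounded. For the log-concave measure $e^{-x}dx$ on $K=[0,\infty)$ and $f(x)=x$, one has $f^*(u)=\log(1/u)=g(u)$, and so $T_f\equiv1$.

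\subsection{Applications}\label{sec:app}
We finish with the two corollaries.

\begin{proof}[Proof of Corollary~\ref{c:s}]
Apply Theorem~\ref{t:main} with $G(u)=(u/m)^s$, $\log u$ or $-(u/m)^s$, according as $s>0$, $s=0$ or $s<0$. After the substitution $t=g(u)$, the quantity $\frac1m\int_0^mg^p\,du$ becomes, respectively,
$$\frac1s\int_0^1t^p(1-t)^{\frac1s-1}dt,\qquad\int_0^\infty t^pe^{-t}dt,\qquad-\frac1s\int_0^\infty t^p(1+t)^{\frac1s-1}dt.$$
These Beta and Gamma integrals converge in the stated ranges and equal $C(p,s)^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:roof}]
For $0\leq t<M$, the convex body $L_t=\frac tMx_0+(1-\frac tM)K$ lies in $K_t$ by concavity, and it has measure $(1-t/M)^{1/s}m$. By Case 1 of Theorem~\ref{t:LP} and the left-continuity of $t\mapsto\mu(K_t)$, equality is therefore equivalent to $\mu(K_t\setminus L_t)=0$ for all $t<M$. If the convex set $K_t$ is strictly larger than $L_t$, then $K_t\setminus L_t$ has interior points. It then has positive measure, because $K$ lies in the support of $\mu$. So equality means that $K_t=L_t$ for all $t<M$, and intersecting these sets gives $K_M=\{x_0\}$.
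\end{proof}

\begin{thebibliography}{99}

\bibitem{AAGJV} Alonso-Guti\'errez, D., Artstein-Avidan, S., Gonz\'alez Merino, B., Jim\'enez, C. H., and Villa, R. \textit{Rogers--Shephard and local Loomis--Whitney type inequalities}. Math. Ann. 374 (2019), 1719--1771.

\bibitem{BP} Barlow, R. E. and Proschan, F. \textit{Statistical Theory of Reliability and Life Testing}. Holt, Rinehart and Winston, New York, 1975.

\bibitem{Ber} Berwald, L. \textit{Verallgemeinerung eines Mittelwertsatzes von J. Favard f\"ur positive konkave Funktionen}. Acta Math. 79 (1947), 17--37.

\bibitem{Bor} Borell, C. \textit{Integral inequalities for generalized concave or convex functions}. J. Math. Anal. Appl. 43 (1973), 419--440.

\bibitem{EP} El-Neweihi, E. and Proschan, F. \textit{Unified treatment of some inequalities among ratios of means}. Proc. Amer. Math. Soc. 81 (1981), 388--390.

\bibitem{FGP} Fradelizi, M., Gu\'edon, O., and Pajor, A. \textit{Thin-shell concentration for convex measures}. Studia Math. 223 (2014), 123--148.

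\bibitem{FLM} Fradelizi, M., Li, J., and Madiman, M. \textit{Concentration of information content for convex measures}. Electron. J. Probab. 25 (2020); arXiv:1512.01490.

\bibitem{GZ} Gardner, R. J. and Zhang, G. \textit{Affine inequalities and radial mean bodies}. Amer. J. Math. 120 (1998), 505--528.

\bibitem{HLP} Hardy, G. H., Littlewood, J. E., and P\'olya, G. \textit{Inequalities}. 2nd ed., Cambridge University Press, 1952.

\bibitem{LP} Langharst, D. and Putterman, E. \textit{Weighted Berwald's inequality}. arXiv:2210.04438.

\bibitem{MPP} Maligranda, L., Pe\v{c}ari\'c, J. E., and Persson, L. E. \textit{Weighted Favard and Berwald inequalities}. J. Math. Anal. Appl. 190 (1995), 248--262.

\bibitem{MOP} Marshall, A. W., Olkin, I., and Proschan, F. \textit{Monotonicity of ratios of means and other applications of majorization}. In: Inequalities (Proc. Sympos. Wright-Patterson Air Force Base, Ohio, 1965), Academic Press, New York, 1967, 177--190.

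\bibitem{MP} Milman, V. D. and Pajor, A. \textit{Isotropic position and inertia ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space}. In: Geometric Aspects of Functional Analysis (1987--88), Lecture Notes in Math. 1376, Springer, 1989, 64--104.

\end{thebibliography}
\end{document}
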